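# STABLE LIMIT THEOREMS FOR LEVEL CROSSINGS OF GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

We find limit laws for the number of level crossings of stationary Gaussian processes when this number has infinite variance. The spectral density decays like $|\lambda|^{-3}(\log|\lambda|)^{-\gamma}$. For $1<\gamma<2$, the limit is $\gamma$-stable Lévy motion, a Hermite process or the sum of independent copies of the two, according to the strength of the memory. For $0\le\gamma<1$, the mean is also infinite and the limit is a stable subordinator. In particular, the number of zeros in $[0,n]$ of the Matérn process of order one, divided by $n^2$, converges to a Lévy distribution.

**1. Introduction.** Let $(X_t)_{t\in\mathbb R}$ be a centered stationary Gaussian process with continuous paths, unit variance and covariance $r(t)=\int e^{i\lambda t}f(\lambda)\,d\lambda$. Fix a level $u$ and put

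$$N(T)=\#\{t\in(0,T]:X_t=u\}.$$

Rice's formula gives $EN(T)=\mu T$, where $\mu=\pi^{-1}\lambda_2^{1/2}e^{-u^2/2}$ and $\lambda_2=\int\lambda^2f(\lambda)\,d\lambda\le\infty$. The variance of $N(T)$ is finite exactly when $\lambda_2<\infty$ and Geman's condition

$$\int_0^1\frac{r''(t)-r''(0)}{t}\,dt<\infty$$

holds; see [10] and [16]. Central limit theorems for $N(T)$ go back to Malevich [17] and Cuzick [6]. Slud [18] obtained both central and noncentral limit theorems from the Wiener chaos expansion. For the growth of the variance, see [2], and for a survey, see [15].

These results rest on second moments. Apart from the ergodic theorem, we know of no limit law for the crossings of a fixed level when Geman's condition fails. We obtain such laws for the processes satisfying

$$(1.1)\qquad f(\lambda)\sim\frac c2\,|\lambda|^{-3}(\log|\lambda|)^{-\gamma}\qquad\text{as }|\lambda|\to\infty,$$

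where $c>0$, $0\le\gamma<2$ and $\gamma\ne1$. Spectral densities of this form were used by Cuzick [7] to study the moments of $N(T)$. Under (1.1), Geman's condition is equivalent to $\gamma>2$, and $\lambda_2<\infty$ is equivalent to $\gamma>1$. Klein's sufficient condition [14] for $P(N(1)=\infty)>0$ is equivalent to $\gamma<-1$. We set

$$\alpha=\gamma\quad\text{if }1<\gamma<2,\qquad\qquad\alpha=\frac{1+\gamma}2\quad\text{if }0\le\gamma<1.$$

At low frequencies, we assume that $f$ is bounded away from zero on bounded sets and is bounded outside every neighborhood of the origin. We also assume either that $f$ is bounded, in which case we put $H=\frac12$, or that

$$(1.2)\qquad f(\lambda)\sim c_0|\lambda|^{1-2H}\qquad\text{as }\lambda\to0,$$

with $c_0>0$ and $\frac12<H<1$.

Two kinds of process appear in the limit. The first is the $\alpha$-stable Lévy motion $S$ without negative jumps, normalized by

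$$Ee^{-sS(t)}=\begin{cases}\exp(Ats^\alpha),&\alpha>1,\\ \exp(-Ats^\alpha),&\alpha<1.\end{cases}$$

The constant $A>0$ is given in (2.18); it equals $(c/2\pi)^{1/2}e^{-u^2/2}$ when $\gamma=0$. For the second, write $H_i=1-i(1-H)$. Let $q=1$ and $\mu_q=\mu u$ if $u\neq0$, and let $q=2$ and $\mu_q=-\mu/2$ if $u=0$. When $H_q>\frac12$, the Hermite process of order $q$ is the multiple Wiener–Itô integral

$$Z_q(t)=c_0^{q/2}\int_{\mathbb R^q}''\frac{e^{it(\lambda_1+\dots+\lambda_q)}-1}{i(\lambda_1+\dots+\lambda_q)}\prod_{j=1}^q|\lambda_j|^{1/2-H}\,\hat B(d\lambda_j),$$

where $\hat B$ is Hermitian Gaussian white noise; see [9]. Thus $Z_1$ is a fractional Brownian motion and $Z_2$ is a Rosenblatt process. Processes converge weakly in $D[0,\infty)$ with the $J_1$-topology.

THEOREM 1.1. *Let $1<\gamma<2$ and put $\bar N_n(t)=N(\lfloor nt\rfloor)-\mu\lfloor nt\rfloor$. If $H_q<1/\alpha$, which is always the case when $f$ is bounded, then*

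$$n^{-1/\alpha}\bar N_n(t)\to S(t).$$

*If $H_q>1/\alpha$, then*

$$n^{-H_q}\bar N_n(t)\to\mu_qZ_q(t).$$

*If $H_q=1/\alpha$, then*

$$n^{-1/\alpha}\bar N_n(t)\to S(t)+\mu_qZ_q(t),$$

*with $S$ and $Z_q$ independent.*

The jumps of $S$ come from bursts of crossings. As higher frequencies are added to the process, new crossings are born in pairs where the path is nearly tangent to the level. These can produce further pairs at finer scales. We show that the cascade is governed by a heat equation with quadratic absorption at one point, of the kind that Dawson and Fleischmann [8] used for super-Brownian motion with a point catalyst. The martingale indexed by the scale is in the manner of Kahane [12].

A trichotomy of the above form was proved by Sly and Heyde [19] for sums of a function of a Gaussian sequence, when the function is assumed to have power tails. From their paper we take the use of hypercontractivity to decouple rare events and to remove the conditional means of truncated summands. Here, the summands depend on a whole piece of the path, and their tail has to be found.

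When the mean is infinite, long memory has no effect on the limit.

THEOREM 1.2. *If $0\le\gamma<1$, then $N(T)$ is almost surely finite for every $T$ and*

$$n^{-1/\alpha}N(\lfloor nt\rfloor)\to S(t).$$

*The convergence in distribution of $n^{-1/\alpha}N(n)$ to $S(1)$ holds under* (1.1) *alone, with no assumption on the low frequencies.*

We do not treat the boundary values $\gamma=1$ and $\gamma=2$, where logarithmic corrections to the norming are to be expected, nor negative values of $\gamma$.

As an example, take the Matérn process of order one, also called the Whittle process. Here $r(t)=|t|K_1(|t|)$ and $f(\lambda)=\frac12(1+\lambda^2)^{-3/2}$, so $c=1$ and $\gamma=0$. Theorem 1.2 gives

$$(1.3)\qquad\frac{N(n)}{n^2}\xrightarrow{d}\frac{e^{-u^2}}{4\pi\xi^2},$$

where $\xi$ is standard normal. For an example with finite mean, take $\gamma=\frac32$ and $u=0$. The fluctuations of the number of zeros are then $\frac32$-stable for $H<\frac56$, Rosenblatt for $H>\frac56$ and of the mixed type for $H=\frac56$.

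**2. Proof.** We first find the tail of $N(L)$ in Proposition 2.1, using only (1.1). We then show in Proposition 2.2 that the bursts form a Poisson process in the limit.

Let $\varphi_v$ be the centered normal density with variance $v$, let $\varphi=\varphi_1$ and let $P_v$ denote convolution with $\varphi_v$. The constant $C$ may change from line to line. By [20], almost surely $u$ is not the value of a local extremum of $X$. Hence $X-u$ takes both signs near each of its zeros.

Put $a(k)=ck^{-\gamma}$. Let $v$ be the primitive of $a$ with $v(0)=0$ if $\gamma<1$ and $v(\infty)=\lambda_2$ if $\gamma>1$. Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The derivative of $\int\lambda^2f(\lambda)\chi(\lambda/\ell)\,d\lambda$ with respect to $\log\ell$ is asymptotic to $a(\log\ell)$. So, for $k\ge k_0$ with $k_0$ large, there is an $\ell=\ell_k$ for which this integral equals $v(k)$, and $(\log\ell_k)'\to1$.

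Realize $X$ as the limit of a continuous martingale $(X^k)_{k\ge k_0}$ with independent increments and filtration $(\mathcal F_k)$, where $X^k$ is a stationary Gaussian process with spectral density $f(\lambda)\chi(\lambda/\ell_k)$. The convergence is almost surely uniform on compact sets. A dot denotes the derivative in $t$, so $\dot X^k_t$ has variance $v(k)$. Let $\sigma_k^2=E(X_t-X_t^k)^2$ and $d_k=\ell_k\sigma_k$. By (1.1),

$$d_k^2\sim a(k)\int_0^\infty(1-\chi(\lambda))\lambda^{-3}\,d\lambda.$$

At scale $k$, we use the coordinates

$$x(\tau)=\sigma_k^{-1}(X^k_{\tau/\ell_k}-u),\qquad y=x',\qquad z=x'',\qquad\tau\in I=[0,\ell_kL],$$

and we write $\langle g\rangle_k=\int_I\varphi(x)g\,d\tau$. In these coordinates, the infinitesimal increment $dX^k/\sigma_k$ has spectral density $(1+o(1))\hat\kappa(\lambda)\,dk$ as $k\to\infty$. Here $\hat\kappa$ is a constant multiple of $|\chi'(\lambda)|\lambda^{-2}$. An integration by parts shows that the corresponding covariance $\kappa$, which is a Schwartz function, has $\kappa(0)=2$.

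At any one point, $y$ is independent of $(x,z)$, $Ey^2=v(k)/d_k^2\le Ck^2$ and $Ez^2\le C$. If $\xi$ is centered and jointly Gaussian with $X^k$, then conditioning on $x$ gives

$$(2.1)\qquad E[(\varphi(x)+|\varphi'(x)|)|\xi|^p]\le C_p\sigma_k(E\xi^2)^{p/2},\qquad p\ge0.$$

In particular,

$$(2.2)\qquad E\Big\langle\frac{1+z^2}{1+y^2}\Big\rangle_k\le CLd_k^2v(k)^{-1/2}\le CLk^{-\alpha}.$$

The process

$$M_k=\int_0^L\varphi_{\sigma_k^2}(X_t^k-u)\,dt=d_k^{-1}\langle1\rangle_k$$

is a martingale with mean $L\varphi(u)$. The product of its integrands at $t$ and $t'$ has as its mean a bivariate normal density. This is at most $C(\sigma_k+|t-t'|)^{-1}$ for $|t-t'|\le1$, so $EM_k^2\le CL^2k$ for $L$ bounded away from zero.

More generally, for a smooth function $F(k,w)$ with bounded derivatives in $w$, consider

$$(2.3)\qquad\Lambda_k=\int_0^L\varphi_{\sigma_k^2}(X_t^k-u)F(k,\dot X^k_t)\,dt.$$

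For fixed $t$, the martingales $X^k_t$ and $\dot X^k_t$ are independent. By Itô's formula, the drift $D_k$ of $\Lambda_k$ is given by (2.3) with $F$ replaced by $(\partial_k+\frac12a(k)\partial_w^2)F$. Its quadratic variation grows at the rate $Q_k=(1+o(1))\|G[\phi]\|^2$, where

$$\phi(y)=d_k^{-1}F(k,d_ky),\qquad G[\phi]=1_I\varphi'(x)\phi(y)-(1_I\varphi(x)\phi'(y))',$$

and the norm comes from the inner product $(G,G^*)=\iint G(\tau)G^*(\tau')\kappa(\tau-\tau')\,d\tau\,d\tau'$.

Put $b=\phi-y\phi'$. For $n\ge1$, let $\eta_n(y)=n^2/(n^2+y^2)$ and $\theta_n(y)=y/(n^2+y^2)$. Since $\eta_n+y\theta_n=1$ and $b'=-y\phi''$, we have

$$(2.4)\qquad G[\phi]=1_I\varphi'(x)\eta_nb+(1_I\varphi(x)\theta_nb)'-1_I\varphi(x)(\theta_n'b+\eta_n\phi'')z,$$

apart from point masses of modulus $\varphi(x)|\phi'+\theta_nb|$ at the ends of $I$. Because $\hat\kappa$ is bounded with compact support, both $\|g\|$ and $\|g'\|$ are at most $C\|g\|_{L^2}$. Taking $n=1$ and using $\varphi^2+\varphi'^2\le C\varphi$, we obtain

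$$(2.5)\qquad\|G[\phi]\|^2\le C\Big\langle\frac{(1+z^2)(b^2+\phi''^2)}{1+y^2}\Big\rangle_k+C\sup|\phi'+\theta_1b|^2\,\partial_k^*,$$

where $\partial_k^*=\varphi(x(0))+\varphi(x(\ell_kL))$ has mean at most $C\sigma_k$.

We will choose $F$ so that $e^{-\Lambda_k}$ is nearly a martingale and $\Lambda_k$ approaches $sN(L)$. The choice is based on the following lemma.

LEMMA 2.1. *For each $s>0$, there is a continuous function $\Theta\ge0$ on $(0,\infty)\times\mathbb R$ such that $U(k)=\Theta(k,0)$ and $\Phi(k,w)=s|w|+\Theta(k,w)$ satisfy*

$$(2.6)\qquad\Phi(k,\cdot)=P_{v(l)-v(k)}\Phi(l,\cdot)-\int_k^lU(m)^2\varphi_{v(m)-v(k)}\,dm,\qquad k<l,$$

*and have the following properties.*

(i) $\Theta(k,w)\le\sqrt{sa(k)}$ *and* $U(k)\ge C^{-1}\min(1,\sqrt{sk})\sqrt{sa(k)}$.

(ii) $|\partial_w\Theta|\le s$ *and* $|w\,\partial_w\Theta(k,w)|\le C\sup_{l\ge k}U(l)$ *for* $w\ne0$.

(iii) *If $k\le1/s$ and $l\ge k$, then $\Theta(l,w)\le C\beta_k$, where $\beta_k=s(v(2/s)-v(k))^{1/2}$.*

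(iv) $U(k)=\sqrt c\,s^{(1+\gamma)/2}U_*(sk)$*, where $U_*$ depends only on $\gamma$. If $\gamma<1$, then $U_*(0+)$ exists and lies in $(0,\infty)$. If $\gamma>1$, then $0<\int_0^\infty U_*^2<\infty$. If $\gamma=0$, then $U_*=1$.*

PROOF. Write $\bar U=\sqrt{sa}$, which is nonincreasing. Run a Brownian motion on the clock $v$, starting from $w$ at time $k$. Mark times at rate $2\bar U/a$ with respect to its local time at zero, and let $\zeta_1<\zeta_2<\cdots$ be the marks. For a measurable $U$ with $0\le U\le\bar U$, put

$$J_U=\bar U-\frac{(\bar U-U)^2}{2\bar U}\in[\tfrac12\bar U,\bar U],\qquad J_U(\infty)=0.$$

The map that sends $U$ to the function $k\mapsto E_{k,0}J_U(\zeta_1)$ is monotone and preserves the order interval $[0,\bar U]$. Its iterates, started from $\bar U$, decrease to a fixed point $U$. Define $\Theta(k,w)=E_{k,w}J_U(\zeta_1)$. Then $0\le\Theta\le\bar U$. Also, $U(k)\ge\frac12\bar U(2k)P_{k,0}(\zeta_1\le2k)$, and the local time accumulated over $[k,2k]$ is of order $\sqrt{ka(k)}$. This gives (i).

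Write $J_U(\zeta_1)$ as the telescoping sum of $J_U(\zeta_i)-J_U(\zeta_{i+1})$ over the marks $\zeta_i\le l$, plus the value of $J_U$ at the first mark after $l$. The strong Markov property and the identity $2\bar U(J_U-U)=sa-U^2$ give

$$(2.7)\qquad\Theta(k,\cdot)=P_{v(l)-v(k)}\Theta(l,\cdot)+\int_k^l(sa(m)-U(m)^2)\varphi_{v(m)-v(k)}\,dm.$$

Since $P_t|w|=|w|+\int_0^t\varphi_{t'}(w)\,dt'$, this is (2.6).

In (2.7), we have $0\le sa-U^2\le sa$. Continuity follows, as does (iii) on taking $l=2/s$. The first term has Lipschitz constant at most $C\bar U(l)(v(l)-v(k))^{-1/2}$, which tends to zero as $l\to\infty$. As $\int_0^\infty|\varphi_t'(w)|\,dt=1$, we get $|\partial_w\Theta|\le s$. Stopping the Brownian motion when it hits zero expresses $\Theta(k,w)$ as an integral of later values of $U$ against the hitting density $|\varphi_t'(w)|\,dt$. By scaling, $\int_0^\infty|w\varphi_t''(w)|\,dt$ is a finite constant, which completes (ii).

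The formula in (iv) is Brownian scaling. For $\gamma<1$, equation (2.7) extends continuously to $k=0$, where its first term is positive. For $\gamma>1$, parts (i) and (iii) give $U_*(k)^2\le C\min(k^{1-\gamma},k^{-\gamma})$. For $\gamma=0$, we have $\zeta_1<\infty$ almost surely, so $U=\bar U$. □

From now on, $s\to0$. The length $L$ is either fixed or, when $\gamma<1$, a positive integer with $Ls^\alpha$ bounded. In the latter case, constants do not depend on $L$. Put

$$R=\log^2(1/s),\qquad\Delta_k=v(k+R)-v(k).$$

Let $\psi(w)=\int_0^w\arctan t\,dt$ and $\Psi(k,w)=\Delta_k^{1/2}\psi(\Delta_k^{-1/2}w)$. For $|\vartheta|\le\frac14$, define $\Lambda_k=\Lambda_k^\vartheta$ by (2.3) with

$$F(k,\cdot)=P_{\Delta_k}\Phi(k+R,\cdot)+\vartheta s\Psi(k,\cdot),$$

and put $W_k=e^{-\Lambda_k}$. The term $\Psi$ serves only to absorb errors when $\gamma<1$. The first term of $F$ is at least $\max(s|w|,U(k+R))$, while $0\le\Psi\le2|w|$. So $\Lambda^\vartheta_k$ lies between $\Lambda^0_k$ and $(1+2\vartheta)\Lambda^0_k$.

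Let $V_k$ and $V_k^*$ be given by (2.3) with $F$ replaced by $\varphi_{\Delta_k}(w)$ and by $\Delta_k^{1/2}/(\Delta_k+w^2)$, respectively. Then $V_k\le CV_k^*$ and $EV_k^*\le CLv(k)^{-1/2}$. By (2.6),

$$(2.8)\qquad D_k=U(k+R)^2V_k+\vartheta D_k^*,\qquad D_k^*\ge\tfrac12sa(k)V_k^*.$$

The inequality holds because $\Delta_k$ is nonincreasing and $\psi-w\psi'=-\frac12\log(1+w^2)\le0$, so that $\partial_k\Psi\ge0$.

Fix $\epsilon\in(0,1)$ and $B>1$, and consider scales between $\epsilon/s$ and $2s^{-B}$. In this range, constants may depend on $\epsilon$ and $B$. We write $\mathcal N$ for any *negligible* term, meaning one whose $L^1$ norm is $O(s^p)$ for every $p$, uniformly over the range. Thus $\sigma_k$ and $e^{-R/C}$ are negligible.

Here $\Delta_k\asymp Ra(k)$. Put $\upsilon=U(k)/d_k$. We claim that

$$(2.9)\qquad\begin{gathered}\upsilon\le C\sqrt s,\qquad|\phi'|+|\phi''|\le Cs,\qquad|b-\upsilon|\le Cs(\sqrt R+|y|),\\ |b|\le C\sqrt s\quad\text{for }|y|\le e^R.\end{gathered}$$

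The first two bounds follow from Lemma 2.1. The third also uses $F(k,0)=U(k)+O(s\Delta_k^{1/2})$, which comes from (2.6). For the last, use Lemma 2.1(ii), the formula for $\psi-w\psi'$ and the identity

$$(1-w\partial_w)P_\Delta\Phi=P_\Delta(\Phi-w\partial_w\Phi)+\Delta\,\partial_w^2P_\Delta\Phi.$$

The set where $|y|>e^R$ makes a negligible contribution to (2.5), since $Ey^2\le Ck^2$. Hence

$$(2.10)\qquad Q_k\le Cs\Big\langle\frac{1+z^2}{1+y^2}\Big\rangle_k+\mathcal N,\qquad\|G[\phi-\upsilon]\|^2\le Cs\Big\langle\frac{1+z^2}{R+y^2}\Big\rangle_k+\mathcal N.$$

In the next two lemmas, $\epsilon/s\le j\le s^{-B}$ and $k=j+R$. Each $o(1)$ is bounded by a nonrandom quantity that tends to zero uniformly in $j$.

LEMMA 2.2. *For $1\le n\le\sqrt R$,*

$$(2.11)\qquad E\Big[\Big\langle\frac{1+z^2}{n^2+y^2}\Big\rangle_k\,\Big|\,\mathcal F_j\Big]\le Cn^{-1}d_k^2V_j^*+\mathcal N.$$

*Moreover,*

$$(2.12)\qquad E[\|G[1]\|^2\mid\mathcal F_j]=d_k^2(2V_j+o(1)V_j^*)+\mathcal N.$$

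PROOF. In the coordinates of scale $k$, write $x=\bar x+\tilde x$, where $\bar x=E[x\mid\mathcal F_j]$, and similarly for $y$ and $z$. The process $\tilde x$ is stationary and independent of $\mathcal F_j$. From the spectral densities,

$$\Sigma:=E\tilde x^2\ge e^R,\qquad\rho:=E\tilde y^2=\Delta_j/d_k^2\asymp R,\qquad E\bar z^2\le e^{-R},\qquad E\tilde z^2\le C.$$

For all $\tau$ and $\tau'$, we also have $|E\tilde z(\tau')\tilde x(\tau)|\le\rho$ and $|E\tilde z(\tau')\tilde y(\tau)|\le C$. Let $\mathcal H_\tau$ be generated by $\mathcal F_j$, $x(\tau)$ and $y(\tau)$. Since $\tilde x(\tau)$ and $\tilde y(\tau)$ are independent, Gaussian regression gives

$$(2.13)\qquad|E[z(\tau')\mid\mathcal H_\tau]|\le|\bar z(\tau')|+\rho|\tilde x(\tau)|/\Sigma+C|\tilde y(\tau)|/\rho.$$

The conditional variance is at most $C$. By (2.1), the first two terms in (2.13), and their squares, are negligible when integrated over $I$ against $\varphi(x)$ or $|\varphi'(x)|$.

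Put $\mathsf c(y)=\rho^{1/2}/(\rho+y^2)$. Changing variables gives

$$\int_I\varphi_{\Sigma+1}(\bar x)\varphi_\rho(\bar y)\,d\tau=d_k^2V_j,\qquad\int_I\varphi_{\Sigma+1}(\bar x)\mathsf c(\bar y)\,d\tau=d_k^2V_j^*.$$

We have $(1+y^2/\rho)\varphi_\rho(y)\le C\mathsf c(y)$. By the semigroup property of Cauchy densities, the convolution of $\mathsf c$ with $(n^2+y^2)^{-1}$ is at most $Cn^{-1}\mathsf c$. Together with $E[\varphi(x)\mid\mathcal F_j]=\varphi_{\Sigma+1}(\bar x)$ and (2.13), this proves (2.11).

For (2.12), take $n=\log R$ and split $G=G[1]=1_I\varphi'(x)$ as $G_1+G_2$, with $G_1=1_I\varphi'(x)\eta_n(y)$. By (2.4),

$$\|G_2\|^2\le C\Big\langle\frac{1+z^2}{n^2+y^2}\Big\rangle_k+\mathcal N.$$

Now, $\|G\|^2=(G_1,G)+(G_2,G)$ and $|(G_2,G)|\le n^{-1/2}\|G\|^2+n^{1/2}\|G_2\|^2$. In view of (2.11), it suffices to prove (2.12) with $(G_1,G)$ in place of $\|G\|^2$. By (2.1) and the decay of $\kappa$,

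$$(G_1,G)=\int_I\eta_n(y(\tau))\varphi'(x(\tau))\int_{\mathbb R}\kappa(h)\varphi'(x(\tau+h))\,dh\,d\tau+\mathcal N.$$

Given $\mathcal H_\tau$, the variable $x(\tau+h)$ is normal with mean $x+yh+e(h)$ and a nonrandom variance $\nu(h)\le Ch^4$. Here $e(h)$ is the conditional mean of the Taylor remainder, which is controlled by (2.13). The conditional mean of $\varphi'(x(\tau+h))$ is therefore

$$\varphi'_{1+\nu(h)}(x+yh)+O(|e(h)|).$$

Next, given $\mathcal F_j$, the variable $x$ has density $\varphi_\Sigma(x-\bar x)$. We may replace this by $\varphi_{\Sigma+1}(\bar x)$ at a negligible cost. Indeed, the difference has $L^1(d\bar x)$ norm at most $C(1+|x|)\Sigma^{-1/2}$, and $\bar x$ has a density bounded by $C\sigma_k$. The error $O(|e(h)|)$ then contributes at most $Cn\rho^{-1/2}d_k^2V_j^*+\mathcal N$. Integrating out $x$ in the main term leaves

$$\int_I\varphi_{\Sigma+1}(\bar x)\,P_\rho g(\bar y)\,d\tau,\qquad g(y)=-\eta_n(y)\int\kappa(h)\varphi''_{2+\nu(h)}(yh)\,dh.$$

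We have $|g(y)|\le Cn^2/(1+y^2)$. For $|y|\le R^{1/4}$,

$$|\varphi_\rho(\bar y-y)-\varphi_\rho(\bar y)|\le CR^{-1/4}\mathsf c(\bar y).$$

On the set $|y|>R^{1/4}$, the function $|g|$ is at most $Cn^2R^{-1/4}$ times the Cauchy density of width $R^{1/4}$. It follows that $P_\rho g=\varphi_\rho\int g+O(n^2R^{-1/4})\mathsf c$. Finally, by Fourier inversion and dominated convergence,

$$\int g=\frac12\iint\kappa(h)\,t^2e^{-(2+\nu(h))t^2/2}\,ne^{-n|th|}\,dh\,dt\to\kappa(0)\int|t|e^{-t^2}dt=2.$$

The convergence is uniform over $0\le\nu(h)\le Ch^4$, and (2.12) follows. □

LEMMA 2.3. *We have*

$$E[W_kQ_k]=2U(j+R)^2E[W_jV_j]+o(1)\,sa(j)E[W_jV_j^*]+\mathcal N.$$

PROOF. Write $G[\phi]=\upsilon G[1]+G[\phi-\upsilon]$. By (2.10) and (2.11) with $n=\sqrt R$, the squared norm of the second term has conditional mean at most $CsR^{-1/2}d_k^2V_j^*+\mathcal N$. So (2.12) and the Cauchy–Schwarz inequality give

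$$E[Q_k\mid\mathcal F_j]=2U(k)^2V_j+o(1)sa(j)V_j^*+\mathcal N.$$

It remains to replace $W_k$ by $W_j$.

Let $j\le l\le k$. By Lemma 2.1(i), $\Lambda_l\ge C^{-1}\sqrt s\,\langle1\rangle_l$. By (2.1), the set where $|z|>s^{-1/20}$ makes a negligible contribution to (2.10). Thus $Q_l\le s^{1/3}\Lambda_l+\mathcal N$. Since $0\le\partial_l\Psi\le C|w|/l$, we also have

$$|D_l|\le Cs\langle1\rangle_l+C\Lambda_l/l\le s^{1/3}\Lambda_l.$$

Apply Itô's formula to $\log(1+\Lambda_l)$. Outside an event of negligible probability, the total drift and the quadratic variation of this process over $[j,k]$ are both at most $3Rs^{1/3}$. By the exponential martingale inequality,

$$|\log(1+\Lambda_k)-\log(1+\Lambda_j)|\le s^{1/8}$$

outside an event $\Omega'$ of negligible probability. Considering the cases $\Lambda_j\le2R$ and $\Lambda_j>2R$ separately, we find that $|W_k-W_j|\le s^{1/9}W_j+e^{-R}$ off $\Omega'$.

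Finally, $Q_k\le C\langle1\rangle_k+\mathcal N$ and $E\langle1\rangle_k^2\le CL^2k$. So both $E[Q_k;\Omega']$ and $e^{-R}EQ_k$ are negligible, and the lemma follows. □

Write $\mathcal E^\vartheta(k)=E(1-e^{-\Lambda_k^\vartheta})$ and $\mathcal E=\mathcal E^0$.

LEMMA 2.4. *Uniformly for $1/s\le K\le s^{-B}$,*

$$(2.14)\qquad\mathcal E(K)=\mathcal E(k_0)+o(Ls^\alpha).$$

*If $\gamma<1$, then $\mathcal E(K)\le CLs^\alpha$ and*

$$(2.15)\qquad s\int_{1/s}^Ka(k)E[e^{-\Lambda_k^0}V_k^*]\,dk\le CLs^\alpha.$$

PROOF. By Itô's formula, the derivative of $\mathcal E^\vartheta(k)$ is $E[W_k(D_k-\frac12Q_k)]$.

First take $\vartheta=0$ and $k_0\le k\le1/s$. Lemma 2.1 gives $|b|+|\phi'|+|\phi''|\le C\beta_k/d_k$. By (2.2), (2.5) and (2.8), we get $E(D_k+Q_k)\le CL\beta_k^2v(k)^{-1/2}$. Integrating up to $k_1=\epsilon/s$,

$$(2.16)\qquad|\mathcal E(k_1)-\mathcal E(k_0)|\le CLs^\alpha\epsilon^{\min(\alpha,2-\alpha)},$$

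where $C$ does not depend on $\epsilon$.

For $k\ge k_1$, equations (2.2) and (2.10) give $EQ_k\le CLs^{1+\alpha}$. Shifting the range of integration of $E[W_kQ_k]$ by $R$ therefore costs only $o(Ls^\alpha)$. After this shift, Lemma 2.3 shows that the leading terms of $D$ and $\frac12Q$ cancel. We are left with

$$(2.17)\qquad\mathcal E^\vartheta(K)-\mathcal E^\vartheta(k_1)=\int_{k_1}^KE[W_j(\vartheta D_j^*+o(1)sa(j)V_j^*)]\,dj+o(Ls^\alpha).$$

If $\gamma>1$, take $\vartheta=0$. The right-hand side is $o(Ls^\alpha)$, because $s\int_{k_1}^\infty a(j)EV_j^*\,dj\le CLs^\alpha$. Together with (2.16), this proves (2.14) on letting $\epsilon\to0$.

If $\gamma<1$, then $\mathcal E(k_0)\le E\Lambda_{k_0}^0\le CLs^\alpha$ by Lemma 2.1(iii). Fix $\vartheta\in(0,\frac14]$ and apply (2.17) with $\pm\vartheta$. By (2.8), for small $s$, the integrand has the sign of $\pm\vartheta$ and modulus at least $\frac14\vartheta sa(j)E[W_jV_j^*]$. By concavity, $\mathcal E^{\pm\vartheta}$ lies between $\mathcal E$ and $(1\pm2\vartheta)\mathcal E$. Hence

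$$(1-2\vartheta)\mathcal E(K)-o(Ls^\alpha)\le\mathcal E(k_1)\le(1+2\vartheta)\mathcal E(K)+o(Ls^\alpha).$$

Letting $\vartheta$ and $\epsilon$ tend to zero gives (2.14). The bound (2.15) follows from (2.17) with parameter $-\frac14$, since $\Lambda^{-1/4}\le\Lambda^0$. □

We next show that few crossings are created at very fine scales.

LEMMA 2.5. *The count $N(L)$ is almost surely finite, and there is an $\omega>0$ such that*

$$E\min\big(1,\,|\langle|y|\rangle_K-N(L)|+\langle1\rangle_K\big)\le CLK^{-\omega/2},\qquad K\ge k_0.$$

PROOF. By subadditivity, we may suppose that $L$ is fixed. We may also suppose that $K$ is large.

We claim that, for some $\omega\in(0,1)$, with probability at least $1-CK^{-\omega}$,

(a) $\langle1\rangle_k\le k^{-\omega}$ for all $k\ge K$.

If $\gamma>0$, then $\langle1\rangle_k\le Ck^{-\gamma/2}M_k$, and Doob's inequality gives the claim with $\omega=\gamma/4$.

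If $\gamma=0$, apply Lemma 2.4 with $s=K^{-1/8}$. It gives a $k\in[K/2,K]$ with

$$E[e^{-\Lambda^0_k}V_k^*]\le CK^{-15/16},\qquad P(\Lambda^0_k>1)\le CK^{-1/16}.$$

Splitting $M_k$ according to whether $|\dot X^k_t|>K^{1/4}$, we see that $M_k\le K^{-1/8}\Lambda^0_k+2K^{1/2}V_k^*$. So $E[M_k;\Lambda^0_k\le1]\le CK^{-1/8}$, and Doob's inequality gives

$$P\Big(\sup_{l\ge K}M_l>K^{-1/16}\Big)\le CK^{-1/16}.$$

Applying this to $K,2K,4K,\dots$ proves the claim with $\omega=1/17$.

Put $p=p_k=k^{\omega/3}$. We next claim that, with probability at least $1-C/K$, the following hold for all real $k\ge K$:

(b) $|x|>p$ at both ends of $I$;

(c) at every $\tau\in I$ with $|x|\le p$, we have $|z|\le p$ and $|X_{\tau/\ell_k}-X^k_{\tau/\ell_k}|<p\sigma_k$.

For an integer $k$, cover $[0,L]$ by $O(\ell_k)$ cells of length $1/\ell_k$. For a cell with endpoint $t_0$, let $\Xi$ be the supremum of

$$\frac{|X_t-X_t^l|}{\sigma_k}+\frac{|\dot X_t^l|}{kd_k}+\frac{|\ddot X_t^l|}{\ell_kd_k}$$

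over $t$ in the cell and $l\in[k,k+1]$. For fixed $l$, the three normalized processes have bounded variances, and their increments have variances at most $C\ell_k|t-t'|$. Dudley's bound and Doob's inequality give $E\Xi\le C$. By Gaussian regression and concentration, $\Xi\le\Xi_0+C|X_{t_0}|$, where $\Xi_0$ is independent of $X_{t_0}$ and $P(\Xi_0>t)\le Ce^{-t^2/C}$.

A failure of (c) in the cell, at a scale in $[k,k+1]$, forces

$$\Xi\ge C^{-1}\max\Big(p,\frac{|X_{t_0}-u|}{k\sigma_k}\Big).$$

Integrating over $X_{t_0}$, we see that this has probability at most $Ck\sigma_ke^{-p^2/C}$. A failure of (b) has probability at most $Cp\sigma_k+Ce^{-p^2/C}$. Summing over the cells and over $k$ proves the claim.

Suppose that (a), (b) and (c) hold. Call a component of $\{\tau\in I:|x|<p\}$ steep if $|y|>2p$ somewhere on it. Along a monotone stretch inside a component, $|d(y^2)/dx|=2|z|\le2p$. So $y$ cannot vanish on a steep component, and $x$ runs through $(-p,p)$ exactly once there. The other components contain no zero of $x$, since such a zero would give

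$$\langle1\rangle_k\ge(2p)^{-1}\int_0^p\varphi>k^{-\omega}.$$

Thus, for every $k\ge K$, all solutions of $X^k_t=u$ in $[0,L]$ are interior and simple. By continuity, their number $N^k$ does not depend on $k\ge K$.

By (c), $X-u$ changes sign across each steep component, so $N(L)\ge N^K$. Since $X-u$ takes both signs near each of its zeros, $N(L)\le\liminf_kN^k$. Hence $N(L)=N^K<\infty$.

Finally, $\langle|y|\rangle_K=\int_I\varphi(x)\,|dx|$, so

$$|\langle|y|\rangle_K-N^K|\le2e^{-p^2/2}N^K+2p\langle1\rangle_K+\langle|y|1_{|x|\ge p}\rangle_K.$$

The middle term is at most $2K^{-2\omega/3}$. The other two have mean at most $Cv(K)^{1/2}e^{-p^2/2}$, by Rice's formula and by the independence of $x$ and $y$. □

Define

$$(2.18)\qquad A=\begin{cases}\varphi(u)\sqrt c\,U_*(0+),&\gamma<1,\\[4pt] \varphi(u)\,c\,(2\pi\lambda_2)^{-1/2}\displaystyle\int_0^\infty U_*(k)^2\,dk,&\gamma>1.\end{cases}$$

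PROPOSITION 2.1. *Assume only* (1.1). *For every $L>0$,*

$$(2.19)\qquad P(N(L)>m)\sim\frac{AL}{|\Gamma(1-\alpha)|}\,m^{-\alpha}\qquad\text{as }m\to\infty.$$

*If $\gamma<1$, then $n^{-1/\alpha}N(n)$ converges in distribution to $S(1)$.*

PROOF. Take $\vartheta=0$ and $K=s^{-4/\omega}$. By Lemma 2.1(i), $F(K,w)=s|w|+O(\sqrt{sa(K)})$. Therefore

$$|\Lambda_K-sN(L)|\le s|\langle|y|\rangle_K-N(L)|+C\sqrt s\,\langle1\rangle_K.$$

Lemmas 2.4 and 2.5 now give

$$(2.20)\qquad1-Ee^{-sN(L)}=\mathcal E(k_0)+o(Ls^\alpha).$$

Suppose that $\gamma<1$. By Lemma 2.1,

$$F(k_0,w)=(\sqrt c\,U_*(0+)+o(1))s^\alpha+O(s|w|).$$

For fixed $L$, it follows that $E\Lambda_{k_0}\sim ALs^\alpha$ and $E\Lambda_{k_0}^2=O(s^{2\alpha})$. Thus $1-Ee^{-sN(L)}\sim ALs^\alpha$. If, instead, $L=n$ and $s=tn^{-1/\alpha}$, then $M_{k_0}/n\to\varphi(u)$ by the ergodic theorem, so $\Lambda_{k_0}\to At^\alpha$ in probability. The second assertion then follows from (2.20).

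Suppose that $\gamma>1$. Now $F(k_0,w)\le Cs(1+|w|)$, so $\mathcal E(k_0)=E\Lambda_{k_0}+O(s^2)$. Letting $l\to\infty$ in (2.6) gives

$$E\Lambda_{k_0}=L\varphi(u)\Big(s\sqrt{2\lambda_2/\pi}-\int_{k_0+R}^\infty\frac{U(m)^2}{\sqrt{2\pi v(m)}}\,dm\Big)=s\mu L-(A+o(1))Ls^\alpha.$$

Thus $Ee^{-sN(L)}-1+s\mu L\sim ALs^\alpha$.

In both cases, the Laplace asymptotics are equivalent to (2.19), by the Tauberian theorem [4], Theorem 8.1.6. □

We now bring in the assumptions on the low frequencies. Let

$$f_0(\lambda)=(1+|\lambda|)^{-3}(\log(2+|\lambda|))^{-\gamma},$$

and choose $c_1>0$ with $f\ge c_1f_0$. For $\eta\in(0,1)$, take a nonzero smooth real function $g$ supported in $(0,\eta)$, and let $f_\eta=f_0*|\hat g|^2$. Then $f_\eta\asymp f_0$, and the covariance with spectral density $f_\eta$ vanishes outside $(-\eta,\eta)$.

Let $\mathbb H$ be the closed span in $L^2(f)$ of the functions $e^{i\lambda t}$, $0\le t\le1$. Each $h\in\mathbb H$ equals its convolution with a fixed Schwartz function, namely the Fourier transform of a cutoff equal to one on $[0,1]$. Since $f\ge c_1f_0$, the Cauchy–Schwarz inequality gives

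$$(2.21)\qquad\sup_{|\lambda|\le1}|h(\lambda)|\le C_1\|h\|_{L^2(f)}.$$

Fix $p_0\in(1,1/H)$, with $p_0<\alpha$ if $\alpha>1$. Put $f_Y=0$ if $H=\frac12$. Otherwise, put $f_Y=(f-c_1f_0)1_{|\lambda|\le\delta}$, where $\delta<1$ is so small that

$$C_1^2\int f_Y\le\min(p_0-1,\tfrac12).$$

We may realize $X$ as a sum of independent stationary Gaussian processes

$$X=Y+Y^*+Y^\circ.$$

Here $Y$ has spectral density $f_Y$, the process $Y^\circ$ has as its spectral density a small multiple of $f_\eta$, and the remaining spectral density, that of $Y^*$, is comparable to $f_0$. Let $\mathcal G=\sigma(Y,Y^*)$. Given $\mathcal G$, the restrictions of $X$ to sets at distance at least $\eta$ are independent.

We use Nelson's hypercontractivity theorem ([11], Theorem 5.1). It says that, for $1<p\le2$, the second quantization of a linear map of norm at most $\sqrt{p-1}$ is a contraction from $L^p$ to $L^2$.

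LEMMA 2.6. *Let $F$ be a function of $(X_t)_{0\le t\le1}$ and let $F_j$ be its translate to $[j-1,j]$. There is a $p_1\in(\max(1,\alpha),2)$, depending on $\eta$ but not on $F$, such that*

$$(2.22)\qquad\|E[F\mid\mathcal G]\|_2\le\|F\|_{p_1},$$

$$(2.23)\qquad\Big\|\sum_{j=1}^m(E[F_j\mid\mathcal G]-E[F_j\mid Y])\Big\|_2\le Cm^{1/2}\|F\|_{p_1}.$$

*Let $i\in\{1,2,3\}$ and $H'\in(\frac12,1)$, with $H'\ge H_i$. Then the projection of $\sum_{j=1}^mE[F_j\mid Y]$ onto the chaoses of order at least $i$ has $L^2$ norm at most*

$$(2.24)\qquad Cm^{H'}\|F\|_{p_0}.$$

PROOF. For $h\in\mathbb H$, (2.21) gives $\int|h|^2f_Y\le\frac12\int|h|^2f$, and so $\int|h|^2f\le C\int|h|^2f_\eta$. Thus $Y^\circ$ carries a fixed proportion of the variance of every linear functional of $(X_t)_{0\le t\le1}$. Conditional expectation given $\mathcal G$ therefore has norm less than one on these functionals, and Nelson's theorem gives (2.22).

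Let $h_j$ belong to the closed span $\mathbb H_j$ of $(Y_t^*)_{j-1\le t\le j}$. Then $\|\sum h_j\|^2\le C\sum\|h_j\|^2$, because this holds for the finite range spectral density $f_\eta$ and the two norms are equivalent. Equivalently, the projections $\pi_j$ onto $\mathbb H_j$ satisfy $\sum\pi_j\le C$. For $n\ge1$,

$$\sum_j\pi_j^{\otimes n}\le\Big(\sum_j\pi_j\Big)\otimes\mathrm{Id}\le C.$$

So the same inequality holds in every chaos, and hence for centered square integrable functions of the restrictions of $Y^*$ to the intervals $[j-1,j]$. Applying it conditionally on $Y$, and using (2.22), gives (2.23).

For (2.24), we may suppose that $H>\frac12$ and, by approximation, that $F\in L^2$. The $n$th chaos component $F^{(n)}$ has a spectral kernel in $\mathbb H^{\otimes n}$. Conditioning on $Y$ leaves the kernel unchanged and replaces the control measure $f$ by $f_Y$. By the tensor power of (2.21), the $n$th chaos component of the sum has variance at most

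$$C_1^{2n}\|F^{(n)}\|_2^2\int\Big|\sum_{j=1}^me^{\sqrt{-1}\,j\lambda}\Big|^2f_Y^{*n}(\lambda)\,d\lambda.$$

By (1.2), $f_Y^{*i}$ has compact support and is at most $C|\lambda|^{1-2H'}$. It gives mass at most $Cm^{2H'-2}$ to every interval of length $1/m$. So, for $n\ge i$, the integral is at most $Cm^{2H'}(\int f_Y)^{n-i}$. It remains to sum over $n$, using the choice of $\delta$ and Nelson's bound

$$\sum_n(p_0-1)^n\|F^{(n)}\|_2^2\le\|F\|_{p_0}^2.\qquad\square$$

Put $N_j=N(j)-N(j-1)$. Let $\Pi_n$ be the point process on $[0,\infty)\times(0,\infty]$ whose points are $(j/n,n^{-1/\alpha}N_j)$. Let $\Pi$ be the Poisson process with intensity

$$\pi(dt,dx)=\frac{A\alpha}{|\Gamma(1-\alpha)|}\,x^{-\alpha-1}\,dt\,dx.$$

PROPOSITION 2.2. *Let $\Omega_n\in\sigma(Y)$ be events with $\liminf P(\Omega_n)>0$. Then, conditionally on $\Omega_n$, the point process $\Pi_n$ converges in distribution to $\Pi$.*

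PROOF. We first show that, for every $\epsilon>0$,

$$(2.25)\qquad nP(N_1>\epsilon n^{1/\alpha},\,N_2>\epsilon n^{1/\alpha})\to0.$$

By (2.19), the interval $(1-\eta,1]$ contains more than $\frac12\epsilon n^{1/\alpha}$ crossings with probability at most $(C\eta+o(1))/n$. The events $\{N(1-\eta)>\frac12\epsilon n^{1/\alpha}\}$ and $\{N_2>\epsilon n^{1/\alpha}\}$ are independent given $\mathcal G$. By (2.22) and the Cauchy–Schwarz inequality, their intersection has probability $O(n^{-2/p_1})=o(1/n)$. Letting $\eta\to0$ proves (2.25).

Now fix $\eta$. Let $\mathcal R$ be a finite union of relatively compact rectangles, and let $I_j$ indicate that the $j$th point of $\Pi_n$ lies in $\mathcal R$. By (2.19), $E\Pi_n(\mathcal R)\to\pi(\mathcal R)$. Split the time axis into finitely many intervals, on each of which the $I_j$ are translates of one another. By (2.23) and (2.24),

$$\|E[\Pi_n(\mathcal R)\mid\mathcal G]-E\Pi_n(\mathcal R)\|_2\le Cn^{1/2-1/p_1}+Cn^{H-1/p_0}\to0.$$

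Given $\mathcal G$, the $I_j$ are $1$-dependent. The Chen–Stein bound ([1], Theorem 1) shows that $P(\Pi_n(\mathcal R)=0\mid\mathcal G)$ differs from $\exp(-E[\Pi_n(\mathcal R)\mid\mathcal G])$ by at most

$$\sum_{|i-j|\le1}E[I_i\mid\mathcal G]E[I_j\mid\mathcal G]+\sum_{|i-j|=1}E[I_iI_j\mid\mathcal G].$$

The mean of the first sum is $O(n^{1-2/p_1})$ by (2.22). The mean of the second tends to zero by (2.25). Hence

$$E[\Pi_n(\mathcal R)\mid\Omega_n]\to\pi(\mathcal R),\qquad P(\Pi_n(\mathcal R)=0\mid\Omega_n)\to e^{-\pi(\mathcal R)}.$$

By Kallenberg's criterion ([13], Theorem 4.7), these two limits imply the result. □

Write $N_j^>=N_j1(N_j>\epsilon n^{1/\alpha})$ and $N_j^\le=N_j-N_j^>$. By Proposition 2.2 and the continuous mapping theorem,

$$(2.26)\qquad n^{-1/\alpha}\sum_{j\le nt}N_j^>\to\int_0^t\int_\epsilon^\infty x\,d\Pi$$

in the $J_1$-topology, also conditionally on $\Omega_n$.

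If $\alpha<1$, then (2.19) gives $n^{1-1/\alpha}EN_1^\le\le C\epsilon^{1-\alpha}$. As $\epsilon\to0$, the right-hand side of (2.26) converges locally uniformly to a copy of $S$. The converging together theorem ([3], Theorem 4.2) gives the functional limit in Theorem 1.2. The other assertions of that theorem are in Lemma 2.5 and Proposition 2.1.

Now suppose that $\alpha>1$. We decompose

$$\begin{aligned}N_j-E[N_j\mid Y]={}&(N_j^>-EN_j^>)+(N_j^\le-E[N_j^\le\mid\mathcal G])\\&+(E[N_j^\le\mid\mathcal G]-E[N_j^\le\mid Y])-(E[N_j^>\mid Y]-EN_j^>),\end{aligned}$$

and consider the partial sums of the four terms over $j\le nT$, divided by $n^{1/\alpha}$.

By (2.19) and (2.26), the first converges to $\int_0^t\int_\epsilon^\infty x\,d(\Pi-\pi)$. As $\epsilon\to0$, this tends to a copy of $S$, locally uniformly in probability.

For the second, the terms with even indices are independent and centered given $\mathcal G$, as are those with odd indices. By Doob's inequality, the maximum of the normalized partial sums has second moment at most

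$$Cn^{1-2/\alpha}E(N_1^\le)^2\le C\epsilon^{2-\alpha}.$$

For the last two, we use the Rademacher–Menshov inequality. If the sums of $m$ consecutive terms have $L^2$ norm at most $B'm^h$, with $h\ge\frac12$, then the maximum of the first $n$ partial sums has norm at most $CB'n^h\log(2n)$. By (2.19),

$$\|N_1^\le\|_{p_1}=O(n^{1/\alpha-1/p_1}),\qquad\|N_1^>\|_{p_0}=O(n^{1/\alpha-1/p_0}).$$

So Lemma 2.6 bounds the two normalized maxima in $L^2$ by $O(n^{1/2-1/p_1}\log n)$ and $O(n^{H-1/p_0}\log n)$, respectively. Both tend to zero.

The converging together theorem now gives

$$(2.27)\qquad n^{-1/\alpha}\big(N(\lfloor nt\rfloor)-E[N(\lfloor nt\rfloor)\mid Y]\big)\to S(t).$$

This also holds conditionally on any events $\Omega_n$ as in Proposition 2.2.

It remains to treat the conditional mean. If $H=\frac12$, it equals $\mu\lfloor nt\rfloor$ and we are done. Otherwise, Rice's formula for the crossings of a smooth curve ([5], Section 13.2) gives $E[N(m)\mid Y]=\int_0^mg(Y_t,\dot Y_t)\,dt$, where

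$$g(w,w')=\varphi_{1-EY_0^2}(u-w)\,E\big|w'+(\lambda_2-E\dot Y_0^2)^{1/2}\xi\big|$$

and $\xi$ is standard normal. The function $g$ is even in $w'$, so the first chaos component is $\mu u\int_0^mY_t\,dt$. When $u=0$, this vanishes, and the second component is

$$-\frac\mu2\int_0^m(Y_t^2-EY_t^2)\,dt+C\int_0^m(\dot Y_t^2-E\dot Y_t^2)\,dt.$$

In either case, the first nonconstant component has order $q$.

If $H_q<1/\alpha$, apply (2.24) to $F=N_1$, with $i=q$ and $H'<1/\alpha$. The maximal inequality shows that $E[N(m)\mid Y]-\mu m$ is $o(n^{1/\alpha})$ in probability, uniformly for $m\le nT$. The first case of Theorem 1.1 follows from (2.27).

If $H_q\ge1/\alpha$, the same argument with $i=q+1$ and $H'<H_q$ shows that the components of order greater than $q$ are uniformly $o(n^{H_q})$. The component of order $q$ has spectral kernel

$$\frac{e^{im(\lambda_1+\dots+\lambda_q)}-1}{i(\lambda_1+\dots+\lambda_q)}\big(\mu_q+O(|\lambda_1\lambda_q|)\big).$$

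As in [9], substitute $\lambda_j/n$ for $\lambda_j$. By (1.2) and dominated convergence, the rescaled kernels, multiplied by the square roots of the spectral densities, converge in $L^2$ to the kernel of $\mu_qZ_q(t)$. Tightness, with a continuous limit, follows from (2.24) with $H'=H_q>\frac12$. Thus

$$(2.28)\qquad n^{-H_q}\big(E[N(\lfloor nt\rfloor)\mid Y]-\mu\lfloor nt\rfloor\big)\to\mu_qZ_q(t).$$

Take $\Omega_n$ to be the event that the left-hand side of (2.28) lies in a given continuity set of positive limiting probability. The conditional form of (2.27) then shows that (2.27) and (2.28) hold jointly, with independent limits. Since $Z_q$ is continuous, we may add the two processes in the $J_1$-topology. This proves the remaining two cases of Theorem 1.1.
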